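\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vG}{\varGamma}
\newcommand{\vD}{\varDelta}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\imp}[2]{$\boldsymbol{(#1)\Rightarrow(#2)}$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The selection problem for $cb(X)$-valued multifunctions]{The selection problem for measurable and integrable $cb(X)$-valued multifunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

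\begin{abstract}
We study the problem whether a scalarly measurable multifunction with closed, convex and bounded values in a Banach space has a scalarly measurable selection. The answer is negative, even for Riemann integrable multifunctions in $C[0,1]$ (Theorem \ref{tC}). We characterize geometrically the separable spaces in which the answer is positive (Theorem \ref{main}); they include all separable spaces with the Radon--Nikod\'ym property. A weakly compactly generated space has this selection property exactly when it is the direct sum of a reflexive space and a separable space with the property (Theorem \ref{tWLD}). As applications we obtain McShane and Birkhoff integrable selections (Theorem \ref{tInt}), and we determine the separable spaces in which every Pettis integrable multifunction has a Pettis integrable selection (Theorem \ref{tPettis}).
\end{abstract}
\maketitle

\section{Introduction}
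Set-valued integration rests on selection theorems. The theorem of Kuratowski and Ryll-Nardzewski applies to a closed valued multifunction $\vG$ in a separable Banach space $X$ when the functions $d(x,\vG(\cdot))$ are measurable. Integrability, in the Pettis sense or in a gauge sense, gives something weaker: the support functions of $\vG$ are measurable. For closed convex bounded values the two conditions agree if $X^*$ is separable, but not in general (see \cite{bh,ckr2010}). For weakly compact values, Cascales, Kadets and Rodr\'iguez \cite{ckr2009,ckr2010} proved that scalar measurability suffices to get a scalarly measurable selection, in every Banach space. This is the basis of the decomposition theorems of Di Piazza and Musia{\l} \cite{dm} and of Candeloro, Di Piazza, Musia{\l} and Sambucini \cite{cdms}; a recent survey is \cite{ds}.

Whether weakly compact values can be replaced by closed convex ones is \cite[Problem 2.7]{rod}. Unbounded values have to be excluded, as the lines $\{(u,v):v=tu+g(t)\}\subset\R^2$ with a non-measurable $g$ show. For bounded values the question is raised again in \cite{cdms2}, together with the existence of Pettis and gauge integrable selections. The decomposition theorems of that paper take the existence of a selection as a hypothesis.

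We answer these questions in the negative, and then find the spaces, among the separable and the weakly Lindel\"of determined ones, in which the selection theorem does hold. The counterexamples are gauge integrable and live in $C[0,1]$, in $L_1[0,1]$, and in $\ell_2(\mathfrak c;E)$ for every non-reflexive $E$ (Section \ref{s3}). Our main result is Theorem \ref{main}. It says that the selection theorem holds in a separable space $X$ if and only if there is a separable norming subspace $Y\subset X^*$ such that every closed convex bounded set has a \emph{smallest} $\sigma(X,Y)$-dense closed convex subset. If such a $Y$ exists, a single Borel function of countably many values of the support function selects a point from every set. If it does not, a Pettis integrable multifunction on $[0,1]$ has no measurable selection. The condition holds in separable spaces with the point of continuity property, while $c_0(E)$, with $E$ separable, satisfies it only when $E^*$ is separable. Theorem \ref{tWLD} reduces the weakly Lindel\"of determined case to the separable one. In Proposition \ref{pSC} we also answer a question of Fremlin \cite[Problem 2.9]{rod}. Integrable selections are treated in Section \ref{s6}.

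Several of the ideas used below have classical sources. The pruning in Proposition \ref{pDich} is the Gale--Stewart argument for closed games, and the passage from a failure of separability to a martingale is in the spirit of Stegall \cite{st}. Proposition \ref{pNuc} uses Mazur's device for constructing basic sequences. Selecting by transfinite slicing goes back to \cite{gms}, and the reduction of scalar width by exhaustion to \cite{ckr2009,ckr2010}. The closest geometric notion we know is that of a slicely countably determined space \cite{scd}; it is not equivalent to ours (Remark \ref{rSCD}).

\section{Preliminary facts}
Banach spaces are real. We write $cb(X)$ for the family of non-empty closed convex bounded subsets of $X$, $cwk(X)$ for its weakly compact members, and $d_H$ for the Hausdorff distance. For $A\subset X$ and $x^*\in X^*$ put $s(x^*,A)=\sup_{x\in A}x^*(x)$ and $\|A\|=\sup_{x\in A}\|x\|$. Closures are taken in the norm, unless another topology is named.

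Lebesgue measure on $[0,1]$ is $\lambda$ and its domain is $\mcL$. We use the classical fact that $[0,1]$ can be partitioned into $\mathfrak c$ sets of outer measure one, hence also into a sequence of such sets.

\begin{deff}
A multifunction $\vG:\Omega\to cb(X)$ on a measurable space is \emph{scalarly measurable} if all functions $s(x^*,\vG(\cdot))$, $x^*\in X^*$, are measurable. A \emph{selection} of $\vG$ is a function $f$ with $f(t)\in\vG(t)$ for all $t$. We say that $X$ has the \emph{selection property} if every scalarly measurable $\vG:\Omega\to cb(X)$ on a complete probability space has a scalarly measurable selection.
\end{deff}

The selection property is an isomorphic invariant and passes to closed subspaces. In a separable space, scalarly measurable functions are measurable for the Borel $\sigma$-algebra of the norm, and we simply call them measurable.

\begin{deff}[see \cite{cdms2}]
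Let $\vG:[0,1]\to cb(X)$. It is \emph{Pettis integrable} if all $s(x^*,\vG)$ are integrable and for each $A\in\mcL$ some $M_\vG(A)\in cb(X)$ satisfies
$$s(x^*,M_\vG(A))=\int_As(x^*,\vG)\,d\lambda\qquad(x^*\in X^*).$$
It is \emph{strongly Pettis integrable} if, in addition, $M_\vG$ is countably additive for $d_H$.

It is \emph{McShane integrable}, with integral $C\in cb(X)$, if for each $\ve>0$ there is a gauge $\delta:[0,1]\to(0,\infty)$ such that $d_H(C,\sum_i|I_i|\vG(t_i))<\ve$ whenever finitely many non-overlapping intervals $I_i$ cover $[0,1]$ and $I_i\subset(t_i-\delta(t_i),t_i+\delta(t_i))$. Such tagged partitions are called $\delta$-fine. If $\delta$ can be taken measurable, $\vG$ is \emph{Birkhoff integrable}. Admitting only tags $t_i\in I_i$ in these two definitions gives the \emph{Henstock} integral and the $\mathcal H$-integral.
\end{deff}

\begin{rem}\label{rMS}
McShane integrable multifunctions are strongly Pettis integrable \cite[Section 4]{cdms2}. For functions with values in a separable space, Pettis, McShane and Birkhoff integrability coincide (see \cite{fm,ds}).
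\end{rem}

The next formula is an instance of Lagrange duality.

\begin{lem}\label{slice}
If $D\in cb(X)$, $y\in X^*$ and $c<s(y,D)$, then for every $x^*\in X^*$
$$s(x^*,D\cap\{y\ge c\})=\inf\{s(x^*+qy,D)-qc:\ q\in\mathbb Q,\ q\ge0\}.$$
In particular, if $\vG$ is scalarly measurable and $c(\cdot)<s(y,\vG(\cdot))$ is a measurable function, then $\vG\cap\{y\ge c\}$ is scalarly measurable.
\end{lem}
\begin{proof}
The left side, call it $b$, clearly does not exceed the right side. The convex set $\{(x^*(x),y(x)):x\in D\}$ misses $(b,\infty)\times(c,\infty)$. So there are $\alpha,\beta\ge0$, not both zero, with $\alpha x^*+\beta y\le\alpha b+\beta c$ on $D$. As $c<s(y,D)$, we have $\alpha>0$. Now let $q$ tend to $\beta/\alpha$.
\end{proof}

\section{Gauge integrable multifunctions without measurable selections}\label{s3}

\begin{thm}\label{tC}
There is a multifunction $\vG:[0,1]\to cb(C[0,1])$ which is McShane integrable with constant gauges and has no scalarly measurable selection.
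\end{thm}
\begin{proof}
Let $B$ be the unit ball of $C[0,1]$, let $g:[0,1]\to\{0,1\}$ be non-measurable, and put $\vG(t)=\{x\in B:x(t)=g(t)\}$. A measurable selection $f$ would make $g(t)=f(t)(t)$ measurable, because evaluation is jointly continuous.

Consider a $\delta$-fine partition, where $\delta$ is constant. Let $u_j$ be its distinct tags and let $a_j\le2\delta$ be the total length of the intervals tagged by $u_j$. The Riemann sum is $\sum_ja_j\vG(u_j)\subset B$. Take disjointly supported continuous $\varphi_j$ with $0\le\varphi_j\le1$ and $\varphi_j(u_j)=1$. For $x\in B$, the function $x_j=(1-\varphi_j)x+g(u_j)\varphi_j$ lies in $\vG(u_j)$, and
$$\Big\|x-\sum_ja_jx_j\Big\|=\Big\|\sum_ja_j\varphi_j\cdot(x-g(u_j))\Big\|\le4\delta.$$
So $\vG$ is integrable with integral $B$.
\end{proof}

This $\vG$ is Riemann, Birkhoff, Henstock, $\mathcal H$ and Pettis integrable. Hence \cite[Theorems 3.2 and 4.2]{cdms} are false with $cb(X)$ in place of $cwk(X)$.

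\begin{prop}\label{pL1}
Some McShane integrable $\vG:[0,1]\to cb(L_1[0,1])$ has no scalarly measurable selection.
\end{prop}
\begin{proof}
Let $J_n(t)$ be the interval containing $t$ in the $n$-th dyadic partition of $[0,1]$, $n\ge1$. Take independent sets $A_J\subset[0,1]$, indexed by these intervals, with $\lambda(A_J)=|J|^{1/2}$. Put $h_J=1_{A_J}/\lambda(A_J)$, and $h_S=\prod_{J\in S}h_J$ for finite $S$. Let $C$ be the closed convex hull of the probability densities $h_S$. Partition $[0,1]$ into sets $\Omega_k$, $k\in\N$, of outer measure one, and define
$$N_k(t)=\bigcup_{n\ge k}A_{J_n(t)},\qquad \vG(t)=\Big\{h\in C:\int_{N_k(t)}h=1\Big\}\quad\text{for }t\in\Omega_k.$$
If $f$ were a measurable selection, each measurable function $t\mapsto\int_{N_k(t)}f(t)$ would equal $1$ on $\Omega_k$, hence a.e. This is impossible, since $\lambda(N_k(t))\to0$ for every $t$.

Given $m$, put $n(t)=k+m$ on $\Omega_k$ and $\delta(t)=2^{-n(t)}$. For a $\delta$-fine partition let $J^i=J_{n(t_i)}(t_i)$ and $a_J=\sum\{|I_i|:J^i=J\}$, so that $a_J\le3|J|$. For each finite $S$ we have $h_{S\cup\{J^i\}}\in\vG(t_i)$, and by independence
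\begin{align*}
\Big\|\sum_i|I_i|h_{S\cup\{J^i\}}-h_S\Big\|_1^2&=\Big\|\sum_{J\notin S}a_J(h_J-1)\Big\|_1^2\\
&\le\sum_Ja_J^2|J|^{-1/2}\le3\cdot2^{-m/2}.
\end{align*}
The Riemann sum is a convex subset of $C$, so $\vG$ is integrable with integral $C$.
\end{proof}

In large spaces, any failure of reflexivity can be turned into a counterexample. Let $P$ be the weak$^*$ compact set of Borel probability measures on $[0,1]$. Let $\mcF$ be the family of non-empty closed nowhere dense subsets of $[0,1]$, and put $P_F=\{\nu\in P:\nu(F)=0\}$. Each $P_F$, $F\in\mcF$, is dense in $P$. Moreover $\bigcap_{F\in\mcF}P_F=\emptyset$: a measure either has an atom or gives small mass to some open set containing the rationals.

\begin{lem}\label{block}
Let $E$ be non-reflexive. There is a continuous affine injection $\iota:P\to E$, and for each $F\in\mcF$ there is a closed convex set $C_F\subset P\times B_E$ whose projection to $P$ is $P_F$.
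\end{lem}
\begin{proof}
By James' theorem \cite{ja} there are $e_n\in B_E$ and $g_m\in B_{E^*}$ with $g_m(e_n)=1/2$ for $m\le n$ and $g_m(e_n)=0$ for $m>n$. Put $\iota(\nu)=\sum_{n\ge1}2^{-n}(\int u^n\,d\nu(u))e_n$. The numbers $g_m(\iota(\nu))$ determine the moments of $\nu$, hence $\nu$.

Take continuous $\varphi_n\ge0$ with $\sum_n\varphi_n=1_{[0,1]\setminus F}$. Let $C_F$ be the closure of $\{(\nu,\sum_n\nu(\varphi_n)e_n):\nu\in P_F\}$. By continuity, each $(\nu,e)\in C_F$ satisfies $2g_m(e)=1-\sum_{n<m}\nu(\varphi_n)$. Since $e$ is in the closed span of the $e_n$, we have $g_m(e)\to0$. Thus $\nu(F)=0$.
\end{proof}

\begin{thm}\label{tBig}
Let $X$ be the $\ell_2$-sum or the $c_0$-sum of $\mathfrak c$ copies of a non-reflexive space $E$. Some $\vG:[0,1]\to cb(X)$ is McShane integrable with constant gauges and has no scalarly measurable selection.
\end{thm}
\begin{proof}
Index the copies by $\{*\}\cup[0,1]$ and denote their embeddings by $j_*$, $j_t$. Let $(\nu^\alpha)_{\alpha<\mathfrak c}$ list the Borel maps $[0,1]\to P$, and partition $[0,1]$ into sets $\Omega_\alpha$, $\alpha<\mathfrak c$, of outer measure one. For $t\in\Omega_\alpha$ choose $F_t\in\mcF$ with $\nu^\alpha(t)\notin P_{F_t}$, and put
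$$\vG(t)=\{j_*\iota(\nu)+j_te:(\nu,e)\in C_{F_t}\}.$$
With $a_j\le2\delta$ as in the proof of Theorem \ref{tC}, the density of the sets $P_F$ shows that the Hausdorff distance from a $\delta$-fine Riemann sum to $j_*\iota(P)$ is at most $(\sum_ja_j^2)^{1/2}\le\sqrt{2\delta}$.

The $*$-coordinate of a scalarly measurable selection has the form $\iota(\nu(t))$, where $\nu(\cdot)$ is measurable and $\nu(t)\in P_{F_t}$. Then $\nu=\nu^\alpha$ a.e.\ for some $\alpha$. But these maps differ at every point of $\Omega_\alpha$.
\end{proof}

Thus the selection property fails in the Asplund space $c_0(\mathfrak c)$, and in $\ell_2(\mathfrak c;\ell_1)$, which has the Radon--Nikod\'ym property.

\section{The selection property in separable spaces}
Throughout this section $X$ is separable and $(z_k)$ is a dense sequence in $X$. We fix maps $\ell:\N\to\N$ and $p:\N\setminus\{1\}\to\N$ such that $p(n)<n$ and every pair in $\N^2$ equals $(p(n),\ell(n))$ for infinitely many $n$.

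\begin{deff}
A closed subspace $Y\subset X^*$ is \emph{admissible} if it is norm separable and $\|x\|=\sup_{y\in B_Y}y(x)$ for all $x\in X$. A \emph{$Y$-class} is an equivalence class in $cb(X)$ for the relation ``$s(y,C)=s(y,D)$ for all $y\in Y$''. If a $Y$-class has a smallest member, we call that member its \emph{nucleus}. For a non-empty family $\mcD\subset cb(X)$ put
$$\rho(\mcD)=\inf_{x\in X}\ \sup_{D\in\mcD}d(x,D).$$
\end{deff}

Let $Y$ be admissible. By the Hahn--Banach theorem, two sets are in the same $Y$-class exactly when they have the same $\sigma(X,Y)$-closure. That closure is bounded, and it is the largest member of the class.

We first show that either countably many functionals locate a point near every set, or there is a counterexample on the unit interval.

\begin{prop}\label{pDich}
For each $0<\ve<1$ at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a countable $A\subset X^*$ such that $\rho(\mcD)\le2\ve$ whenever the members of $\mcD\subset cb(X)$ lie in $B_X$ and their support functions agree on $A$.
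\item[(b)] Some strongly Pettis integrable $\vG:[0,1]\to cb(X)$, with values in $2B_X$, has no measurable selection.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q$ be a countable dense subset of $2B_X$. Let $T_0$ be the countable set of all sequences $\sigma=(x_1,\dots,x_n)$ in $Q$, $n\ge1$, such that
\begin{equation}\label{e1}
\|z_k-w\|\ge\ve\quad\text{for all $k$ and all }w\in\conv\{x_j:j\le n,\ \ell(j)=k\}.
\end{equation}
Define
$$T_{\alpha+1}=\big\{\sigma=(x_1,\dots,x_n)\in T_\alpha:\ x_{p(n+1)}\in\cconv\{x:\sigma^\frown x\in T_\alpha\}\big\},$$
and take intersections at limit ordinals. These sets decrease, so they are eventually equal to a set $T_\infty$.

\emph{Case 1: $T_\infty=\emptyset$.} Each $\sigma=(x_1,\dots,x_n)\in T_0$ has a rank $\alpha$, defined by $\sigma\in T_\alpha\setminus T_{\alpha+1}$. Choose $y_\sigma\in X^*$ with
$$y_\sigma(x_{p(n+1)})>\sup\{y_\sigma(x):\sigma^\frown x\in T_\alpha\},$$
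where $\sup\emptyset=-\infty$. We prove (a) for $A=\{y_\sigma:\sigma\in T_0\}$.

Suppose that $\mcD$ is as in (a) and $\rho(\mcD)>2\ve$. Pick $D_k\in\mcD$ with $d(z_k,D_k)>2\ve$, and let $Q_k=\{x\in Q:d(x,D_k)<\ve\}$. For $y\in A$ the number $s(y,Q_k)=s(y,D_k)+\ve\|y\|$ does not depend on $k$. Every finite sequence with $x_j\in Q_{\ell(j)}$ for all $j$ satisfies \eqref{e1}. Among these sequences choose $\sigma=(x_1,\dots,x_n)$ of least rank $\alpha$. Then $\sigma^\frown x\in T_\alpha$ for every $x\in Q_{\ell(n+1)}$. This gives the contradiction
$$s(y_\sigma,Q_{\ell(n+1)})<y_\sigma(x_{p(n+1)})\le s(y_\sigma,Q_{\ell(p(n+1))}).$$

\emph{Case 2: $T_\infty\ne\emptyset$.} Take an element of $T_\infty$, of length $n_0$ say. Regard its terms as constant functions $f_1,\dots,f_{n_0}$ on $[0,1]$, and let $\mathcal P_{n_0}$ be the trivial partition. Suppose that $\mathcal P_n$ is a finite partition into intervals, and that on each $I\in\mathcal P_n$ the sequence $(f_1,\dots,f_n)$ is a constant $\sigma\in T_\infty$. On $I$, the value of $f_{p(n+1)}$ is within $2^{-n}$ of a convex combination $\sum_ia_ix^i$ with $a_i>0$ and $\sigma^\frown x^i\in T_\infty$. Split $I$ into intervals of lengths $a_i|I|$, and let $f_{n+1}=x^i$ on the $i$-th one. This defines $\mathcal P_{n+1}$ and $f_{n+1}$. Writing $\mathbb E_n$ for conditional expectation with respect to $\mathcal P_n$, we have
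\begin{equation}\label{e2}
\|\mathbb E_nf_{n+1}-f_{p(n+1)}\|\le2^{-n}\qquad(n\ge n_0).
\end{equation}
Put $D_k(t)=\cconv\{f_n(t):\ell(n)=k\}$. By \eqref{e1}, $d(z_k,D_k(t))\ge\ve$ for all $k$ and $t$.

Fix $x^*\in X^*$ and $k$, and let $g=s(x^*,D_k(\cdot))$. This function is bounded and measurable for the $\sigma$-algebra generated by the $\mathcal P_n$, so $\mathbb E_ng\to g$ a.e. Given $m$, there are infinitely many $n$ with $p(n+1)=m$ and $\ell(n+1)=k$. For these $n$ we have $g\ge x^*f_{n+1}$, and \eqref{e2} yields $\mathbb E_ng\ge x^*f_m-2^{-n}\|x^*\|$. Hence $g\ge x^*f_m$ a.e., and so
\begin{equation}\label{e3}
s(x^*,D_k(\cdot))=\sup_mx^*f_m\quad\text{a.e., for every }k.
\end{equation}

Partition $[0,1]$ into sets $\Omega_k$ of outer measure one, and let $\vG=D_k$ on $\Omega_k$. By \eqref{e3}, $s(x^*,\vG)=\sup_mx^*f_m$ a.e. For $E\in\mcL$ let $M(E)$ be the closed convex hull of the Bochner integrals $\int_Ef_{n(t)}(t)\,dt$, where $n(\cdot)$ is measurable. Then $s(x^*,M(E))=\int_E\sup_mx^*f_m$ and $\|M(E)\|\le2\lambda(E)$. So $\vG$ is strongly Pettis integrable.

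If $f$ were a measurable selection, the measurable set $\{t:\|f(t)-z_k\|<\ve\}$ would miss $\Omega_k$ and therefore be null. But these sets cover $[0,1]$. Thus (b) holds.
\end{proof}

The next step passes from approximate common points to exact ones. No compactness is available, and the hypothesis is used for classes other than the one under study.

\begin{prop}\label{pNuc}
Let $Y$ be admissible. If $\rho(\mcD)=0$ for every $Y$-class $\mcD$, then every $Y$-class has a nucleus.
\end{prop}
\begin{proof}
Write $\tau=\sigma(X,Y)$. Fix a $Y$-class $\mcD$, with largest member $L$. Let $(y_i)$ be dense in $Y$ and put $U_n=\{x:|y_i(x)|\le1/n\text{ for }i\le n\}$. A bounded sequence with $n$-th term in $U_n$ is $\tau$-null.

\emph{Step 1. The sets $E_k=\{x\in L:d(x,D)\le1/k\text{ for all }D\in\mcD\}$ belong to $\mcD$.}

They are closed and convex. Let $y\in Y$ and $c<s(y,L)$. By Lemma \ref{slice}, the sets $D\cap\{y\ge c\}$, $D\in\mcD$, lie in one $Y$-class. So some $x$ is at distance less than $1/(2k)$ from each of them. Take $x'\in L\cap\{y\ge c\}$ with $\|x-x'\|<1/(2k)$. Then $x'\in E_k$, and so $s(y,E_k)\ge c$.

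\smallskip
For $\ve>0$ let $S_\ve$ be the set of those $x\in L$ for which there are $w_k\in E_k$ with $w_k\to x$ in $\tau$ and $\limsup_k\|w_k-x\|\le\ve$. This set is convex.

\emph{Step 2. $S_\ve$ is $\tau$-dense in $L$.}

Suppose not. Then $S_\ve$ misses a non-empty set $V=\{x\in L:y(x)>c\}$ with $y\in Y$. We claim that for every norm compact $F\subset V$ there are $k\in\N$ and a convex symmetric $\tau$-neighbourhood $W$ of $0$ such that
\begin{align}
&\|w-u\|>\ve&&\text{if }u\in F,\ w\in E_k,\ w-u\in W,\label{e4}\\
&\|a\|\le\|a+v\|+\ve/2&&\text{if }a\in F-F,\ v\in W.\label{e5}
\end{align}
If \eqref{e4} failed for every pair $(k,U_k)$, we would get $u_k\in F$ and $w_k\in E_k$ with $w_k-u_k\in U_k$ and $\|w_k-u_k\|\le\ve$. As the $E_k$ decrease, any norm cluster point of $(u_k)$ would lie in $S_\ve\cap V$. So \eqref{e4} holds for some $k$ and $W$. To get \eqref{e5}, choose a finite $G\subset B_Y$ with $\|a\|\le\max_{g\in G}g(a)+\ve/4$ on $F-F$, and shrink $W$ so that $|g|\le\ve/4$ on $W$ for $g\in G$. This proves the claim. Both properties persist when $k$ grows and $W$ shrinks.

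Choose $x_1\in V$. Given $x_1,\dots,x_n\in V$, apply the claim to $F_n=\conv\{x_1,\dots,x_n\}$ to obtain $k_n$ and $W_n\subset U_n$, with $(k_n)$ increasing and $(W_n)$ decreasing. By Step 1, $E_{k_n}$ is $\tau$-dense in $L$, so we can choose
$$x_{n+1}\in V\cap E_{k_n}\cap\big(x_{p(n+1)}+2^{-n}W_n\big).$$
Put $G_n=\cconv\{x_j:j>n\}$ for $n\ge0$. Each $x_m$ is the $\tau$-limit of the $x_j$ with $p(j)=m$. Hence all $G_n$ lie in one $Y$-class.

Fix $n\ge1$. For $j>n$, follow $j,p(j),p(p(j)),\dots$ to the first index $m\le n$. Since $\sum_{i\ge n}2^{-i}\le1$, we get $x_j-x_m\in W_n$. Therefore every $w\in\conv\{x_j:j>n\}$ has the form $u+v$ with $u\in F_n$ and $v\in W_n$. Also $w\in E_{k_n}$. For $x\in F_n$, use \eqref{e4}, and \eqref{e5} with $a=u-x$, to get
$$\ve<\|w-u\|\le\|w-x\|+\|u-x\|\le2\|w-x\|+\ve/2.$$
So every point of $F_n$ is at distance at least $\ve/4$ from $G_n$. On the other hand, by hypothesis some $z$ satisfies $d(z,G_n)<\ve/8$ for all $n\ge0$. Since $\bigcup_nF_n$ is dense in $G_0$, we have $d(z,F_n)<\ve/8$ for some $n$. This contradiction completes Step 2.

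\smallskip
\emph{Step 3. The set $K=\bigcap\mcD$ belongs to $\mcD$.}

By the definitions, $d(x,D)\le\ve$ for $x\in S_\ve$ and $D\in\mcD$. By Step 2 this applies to $D=\overline{S_{\ve/2}}$. Starting from any $u_0\in S_\ve$, we can thus choose $u_j\in S_{2^{-j}\ve}$ with $\|u_{j+1}-u_j\|\le2^{1-j}\ve$. The limit of $(u_j)$ lies in every $D\in\mcD$ and is within $4\ve$ of $u_0$. So $K\neq\emptyset$ and $s(y,K)\ge s(y,L)-4\ve\|y\|$ for $y\in Y$. Now let $\ve\to0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[\textbf{\textit{(i)}}] $X$ has the selection property;
\item[\textbf{\textit{(ii)}}] every strongly Pettis integrable $\vG:[0,1]\to cb(X)$ has a measurable selection;
\item[\textbf{\textit{(iii)}}] for some admissible $Y\subset X^*$, every $Y$-class $\mcD$ satisfies $\rho(\mcD)=0$;
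\item[\textbf{\textit{(iv)}}] for some admissible $Y\subset X^*$, every $Y$-class has a nucleus;
\item[\textbf{\textit{(v)}}] there are a sequence $(y_i)$ in $X^*$ and a Borel map $\psi:\R^{\N}\to X$ such that $\psi\big((s(y_i,C))_i\big)\in C$ for every $C\in cb(X)$.
\end{enumerate}
If $Y$ satisfies (iii), then it satisfies (iv), and any dense sequence in $Y$ can be used in (v).
\end{thm}
\begin{proof}
The implications \imp{v}{i} and \imp{i}{ii} are immediate.

\imp{ii}{iii} For each $m\ge2$, alternative (a) of Proposition \ref{pDich} holds with $\ve=1/m$ and a countable set $A_m$. Take an admissible $Y$ containing all $A_m$. After multiplication by a positive constant, the members of a $Y$-class $\mcD$ lie in $B_X$. Hence $\rho(\mcD)=0$.

\imp{iii}{iv} This is Proposition \ref{pNuc}.

\imp{iv}{v} We use Novikov's separation theorem \cite[Theorem 28.5]{ke}: if analytic subsets $A_k$ of a Polish space have empty intersection, then there are Borel sets $B_k\supset A_k$ with empty intersection.

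Let $(y_i)$ be dense in $Y$. The bounded sequences $a=(a_n)$ form a Borel subset of $X^{\N}$, and the sets $D(a)=\cconv\{a_n:n\in\N\}$ exhaust $cb(X)$. The maps $a\mapsto d(z,D(a))$ and $H(a)=(s(y_i,D(a)))_i$ are Borel. So the range $Z$ of $H$ is analytic. Each $h\in Z$ determines a $Y$-class; let $K_h$ be its nucleus. Since $K_h$ is the smallest member of the class,
$$\{h\in Z:d(z,K_h)\ge r\}=H\big(\{a:d(z,D(a))\ge r\}\big),$$
and this set is analytic for all $z\in X$ and $r>0$.

We construct Borel maps $\psi_n:\R^{\N}\to X$ such that, for $h\in Z$,
$$d(\psi_n(h),K_h)<2^{-n}\quad\text{and}\quad\|\psi_{n+1}(h)-\psi_n(h)\|<2^{-n}.$$
Given $\psi_n$, the sets
$$A_k=\{h\in Z:\ d(z_k,K_h)\ge2^{-n-1}\ \text{ or }\ \|z_k-\psi_n(h)\|\ge2^{-n}\}$$
are analytic and have empty intersection. Take $B_k$ from Novikov's theorem, and let $\psi_{n+1}(h)=z_k$ for the least $k$ with $h\notin B_k$. The map $\psi_1$ is obtained in the same way, with the second condition in $A_k$ omitted. Let $\psi=\lim_n\psi_n$ where the limit exists, and $\psi=0$ elsewhere. Then $\psi$ is Borel and $\psi(h)\in K_h$ for $h\in Z$.
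\end{proof}

By (v), in such a space the selection theorem holds on every measurable space; no measure is needed.

Recall that a space has the \emph{point of continuity property} if each non-empty closed bounded subset has non-empty relatively weakly open subsets of arbitrarily small diameter. The Radon--Nikod\'ym property implies it.

\begin{cor}\label{cPCP}
Let $X$ be separable, and let $Z\subset X$ be a closed subspace such that $Z^*$ is separable and $X/Z$ has the point of continuity property. Then $X$ has the selection property. In particular, so does every separable space with the Radon--Nikod\'ym property.
\end{cor}
\begin{proof}
Let $q:X\to X/Z$ be the quotient map. For each $m$, cover $B_{X/Z}$ by a transfinite sequence of sets $U^m_\xi$, each a finite intersection of open half-spaces, such that $B_{X/Z}\cap U^m_\xi\setminus\bigcup_{\eta<\xi}U^m_\eta$ is non-empty and has diameter less than $1/m$. By separability the sequence is countable. Let $Y$ be admissible and contain the functionals defining all sets $q^{-1}(U^m_\xi)$, together with a sequence in $B_{X^*}$ whose restrictions are dense in $B_{Z^*}$.

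Let $\mcD$ be a $Y$-class. We may assume that its largest member $L$ lies in $B_X$. Fix $m$ and take the least $\xi$ for which $V=L\cap q^{-1}(U^m_\xi)$ is non-empty. Then $q(V)$ has diameter less than $1/m$. Fix $x\in V$, and let $D\in\mcD$ and $x^*\in B_{X^*}$. We can write $x^*=y+w+r$ with $y\in B_Y$, $w\in Z^\perp$ and $\|r\|<1/m$; then $\|w\|\le3$. Since $V$ is relatively $\sigma(X,Y)$-open in $L$, some $x'\in D\cap V$ satisfies $y(x-x')<1/m$. Hence $x^*(x)-s(x^*,D)\le x^*(x-x')\le6/m$. So $d(x,D)\le6/m$ for all $D\in\mcD$, and (iii) of Theorem \ref{main} holds.
\end{proof}

\begin{cor}\label{cc0}
For separable $E$, the space $c_0(E)$ has the selection property if and only if $E^*$ is separable.
\end{cor}
\begin{proof}
If $E^*$ is separable, so is $c_0(E)^*=\ell_1(E^*)$. Suppose that $E^*$ is not separable, and let $Y\subset\ell_1(E^*)$ be admissible. The coordinates of its elements lie in a separable closed subspace $Y_0\subset E^*$. Take $e^*$ of norm one with $d(e^*,Y_0)\ge1/2$, and put $H=B_E\cap\{e^*\ge1/2\}$. By Lemma \ref{slice}, $s(y,H)=\inf_{q\ge0}(\|y+qe^*\|-q/2)\ge0$ for $y\in Y_0$. So $H$ and $H'=\cconv(H\cup\{0\})$ have the same support function on $Y_0$. Consequently the sets
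$$D_k=\{x\in c_0(E):x_k\in H,\ x_n\in H'\text{ for }n\ne k\}$$
lie in one $Y$-class. But $d(x,D_k)\ge1/2-\|x_k\|$, so $\rho\ge1/2$ for this class.
\end{proof}

\begin{rem}\label{rSCD}
Thus $\ell_1\oplus c_0$ has the selection property and $c_0(\ell_1)$ does not. If $JT$ is the James tree space, then $c_0(JT)$ fails the property as well. This space contains no copy of $\ell_1$, so it is slicely countably determined \cite{scd}. In that notion the countable family of functionals may depend on the convex set, whereas in Theorem \ref{main} one family serves for all sets.
\end{rem}

\section{The selection property in non-separable spaces}
We need two properties of a weakly Lindel\"of determined (WLD) space $X$; see \cite[Chapters 3 and 5]{hmvz}. First, $X$ has a linearly dense subset $M$ such that each $x^*\in X^*$ vanishes at all but countably many points of $M$. Second, every separable subspace lies in a complemented separable subspace. Weakly compactly generated spaces are WLD. We also use the dentability of each $H\in cwk(X)$: there are sets $H\cap\{y\ge c\}$, with $c<s(y,H)$, of arbitrarily small diameter \cite{du}.

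\begin{lem}\label{sum}
If $S$ is separable and $Y\subset S^*$ satisfies (iii) of Theorem \ref{main}, then $\ell_2\oplus Y$ satisfies it for the space $\ell_2\oplus_1S$.
\end{lem}
\begin{proof}
The first projections of the members of an $(\ell_2\oplus Y)$-class $\mcD$ have a common closure $H\subset\ell_2$. Take $v\in\ell_2$ and $c<s(v,H)$ such that $H\cap\{v\ge c\}$ has diameter less than $\ve$, and a point $u$ of this set. By Lemma \ref{slice}, the sets $D\cap\{(v,0)\ge c\}$, $D\in\mcD$, lie in one class. So the closures of their second projections lie in one $Y$-class, and some $x\in S$ is within $\ve$ of each of them. Then $(u,x)$ is within $2\ve$ of each $D\in\mcD$.
\end{proof}

For $X=R\oplus S$ we identify $X^*$ with $R^*\oplus S^*$.

\begin{lem}\label{thin}
Let $X=R\oplus S$ with $R$ reflexive. Let $\vD:\Omega\to cb(X)$ be scalarly measurable on a probability space, and let $\ve>0$. There are a scalarly measurable $\vD':\Omega\to cb(X)$, with $\vD'(t)\subset\vD(t)$ for all $t$, and a countable $N\subset R$ such that $s(r^*,\vD')\le\ve\|r^*\|$ a.e.\ for each $r^*\in R^*$ vanishing on $N$.
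\end{lem}
\begin{proof}
By exhaustion, it suffices to do this on some subset of positive measure of a given set $A$ of positive measure; on the remaining null set we keep $\vD$. The essential supremum of $\{s(r^*,\vD):r^*\in B_{R^*}\}$ is the supremum of a countable subfamily, so it is finite. Shrinking $A$, assume that it is bounded on $A$. Then $r^*\mapsto\operatorname{ess\,sup}_As(r^*,\vD)$ is a continuous sublinear functional. By reflexivity it is the support function of some $H\in cwk(R)$.

Take $y\in R^*$ and $c<s(y,H)$ such that $H'=H\cap\{y\ge c\}$ has diameter less than $\ve$, and fix $r_0\in H'$. The set $A'=\{t\in A:s(y,\vD(t))>c\}$ has positive measure. On it put $\vD'=\vD\cap\{y\ge c\}$. Lemma \ref{slice}, applied to $\vD(t)$ and to $H$, gives for each $r^*\in R^*$
$$s(r^*,\vD')\le s(r^*,H')\le r^*(r_0)+\ve\|r^*\|\quad\text{a.e. on }A'.$$
So $N=\{r_0\}$ works on $A'$.
\end{proof}

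\begin{thm}\label{tWLD}
For a WLD Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[\textbf{\textit{(i)}}] $X$ has the selection property;
\item[\textbf{\textit{(ii)}}] $X=R\oplus S$, where $R$ is reflexive and $S$ is a separable space satisfying the conditions of Theorem \ref{main}.
\end{enumerate}
\end{thm}
\begin{proof}
\imp{i}{ii} Let $M$ be as above. We claim that $X_J=\overline{\operatorname{span}}(M\setminus J)$ is reflexive for some countable $J\subset M$. Otherwise, since reflexivity is separably determined, transfinite induction gives disjoint countable sets $J_\alpha\subset M$, $\alpha<\omega_1$, whose closed spans $E_\alpha$ are non-reflexive. Each $x^*\in X^*$ vanishes on $E_\alpha$ for all sufficiently large $\alpha$. Take $\iota:P\to E_0$ and $C^\alpha_F\subset P\times B_{E_\alpha}$ from Lemma \ref{block}.

Let $\Omega=\omega_1\times\mcF$, and call a set null if it lies in $\alpha\times\mcF$ for some $\alpha<\omega_1$. The null sets and their complements carry a complete two-valued probability. Put
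$$\vG(\alpha,F)=\{\iota(\nu)+e:(\nu,e)\in C^\alpha_F\}.$$
These sets are closed, because $P$ is compact. We have $s(x^*,\vG)=s(x^*,\iota(P))$ a.e., so $\vG$ is scalarly measurable. Let $f=\iota(\nu(\cdot))+e(\cdot)$ be a scalarly measurable selection. Take a sequence in $X^*$ separating the points of the compact set $\iota(P)$. Outside one null set, each of its terms vanishes on $e(\cdot)$ and is constant on $f$. So $\nu(\cdot)$ is a.e.\ equal to some $\nu_0$. Taking $\alpha$ large, we get $\nu_0\in P_F$ for every $F\in\mcF$. This is impossible, and the claim follows.

As $X/X_J$ is separable, there is a separable closed subspace $S$ with $S+X_J=X$. Enlarging $S$, we may assume that it is complemented. Its complement is isomorphic to a quotient of $X_J$, hence reflexive. Finally, $S$ inherits the selection property.

\imp{ii}{i} Let $Y\subset S^*$ satisfy (iii) of Theorem \ref{main}, and let $\vG:\Omega\to cb(X)$ be scalarly measurable on a complete probability space. For every scalarly measurable $\vD$, every $b\in X^*$ and every $j\in\N$, apply Lemma \ref{thin} with $\ve=1/j$ to $\vD\cap\{b\ge s(b,\vD)-1/j\}$. Fix the resulting multifunction $\vD[b,j]$ and the accompanying countable subset of $R$. For a countable $B\subset X^*$ define the countable families
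$$\mathcal A_0=\{\vG\},\qquad\mathcal A_k=\{\vD[b,j]:\vD\in\mathcal A_{k-1},\ b\in B,\ j\ge k\}.$$
Let $N(B)$ be the union of the countable sets accompanying these choices. Each choice involves only finitely many elements of $B$. So $B\mapsto N(B)$ is monotone and commutes with increasing unions.

Let $B_0$ be countable and dense in $Y$. Given $B_n$, choose a sequence in $B_{R^*}$ which is $1$-norming for the span of $N(B_n)$, and let $B_{n+1}$ be the rational span of $B_n$ and this sequence. From now on $B=\bigcup_nB_n$, and $(a_i)$ lists all the chosen elements of $B_{R^*}$. Then $(a_i)$ is $1$-norming for $R_0=\overline{\operatorname{span}}\,N(B)$.

Put $\vG_k(t)=\cconv\bigcup_{\vD\in\mathcal A_k}\vD(t)$. These sets decrease with $k$, and for $k\ge1$ the construction gives
\begin{align}
&s(b,\vG_k(t))=s(b,\vG(t))&&\text{for all }b\in\overline B,\ t\in\Omega,\label{e6}\\
&s(r^*,\vG_k)\le\|r^*\|/k\ \text{ a.e.}&&\text{for each }r^*\in R_0^\perp\subset R^*.\label{e7}
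\end{align}
Define $T:X\to\ell_2\oplus_1S$ by $T(r,x)=((2^{-i}a_i(r))_i,x)$. Bounded sequences in $R$ have weakly convergent subsequences, so $T$ maps members of $cb(X)$ to closed sets. Moreover $T^*(\ell_2\oplus Y)\subset\overline B$. By \eqref{e6}, for each $t$ the sets $T\vG_k(t)$, $k\ge0$, lie in one $(\ell_2\oplus Y)$-class. By Lemma \ref{sum}, we can apply the map $\psi$ of Theorem \ref{main} to the support function of $T\vG(t)$ on a dense sequence of $\ell_2\oplus Y$. This gives a measurable $g$ with $g(t)\in T\vG_k(t)$ for all $k$ and $t$.

The sets $\vG_k(t)\cap T^{-1}(g(t))$ are non-empty, weakly compact and decreasing. Choose $f(t)$ in their intersection. Then $f$ is a selection of $\vG$. The functionals $x^*$ with $x^*f$ measurable form a closed subspace of $X^*$. It contains $S^*$ and all $a_i$, because $Tf=g$. It contains $R_0^\perp$, because \eqref{e7}, applied to $\pm r^*$, gives $r^*f=0$ a.e. Together, $R_0^\perp$ and the $a_i$ separate the points of $R$, so by reflexivity they span a dense subspace of $R^*$. Hence $f$ is scalarly measurable.
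\end{proof}

In Theorem \ref{main}(v) the selected point depends only on the set. Fremlin \cite{fr} showed that no such rule preserves scalar measurability for all weakly compact sets in large Hilbert spaces, and asked whether one exists for the convex ones (see \cite[Problem 2.9]{rod}). It does not, even for triangles and segments.

\begin{prop}\label{pSC}
Let $X=\ell_2(\omega_2)$, and let $\psi:cwk(X)\to X$ satisfy $\psi(C)\in C$ for all $C$. Equip $\omega_1$ with the countable--cocountable probability. Then there is a scalarly measurable $\vG:\omega_1\to cwk(X)$ such that $\psi\circ\vG$ is not scalarly measurable.
\end{prop}
\begin{proof}
Suppose not. For a three-point set $\sigma\subset\omega_2$ and $i=1,2$ let
$$C_i(\sigma)=\Big\{\sum_{\beta\in\sigma}x_\beta e_\beta:\ 0\le x_\beta\le1,\ \sum_{\beta\in\sigma}x_\beta=i\Big\}.$$
Let $c_\beta$ be the $\beta$-th coordinate of $\psi([0,e_\beta])$. Call a two-point set $\pi\not\ni\beta$ bad for $\beta$ if, for some $i$, the $\beta$-th coordinate of $\psi(C_i(\pi\cup\{\beta\}))$ is not $c_\beta$.

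Assume that some $\beta$ has $\omega_1$ disjoint bad sets. Let $\vG$ list the corresponding triangles, without repetition, on an uncountable subset of $\omega_1$ with uncountable complement, and let $\vG=[0,e_\beta]$ elsewhere. Each $s(x^*,\vG)$ equals $\max\{x^*(e_\beta),0\}$ off a countable set, while the $\beta$-th coordinate of $\psi\circ\vG$ is not measurable. This has been excluded.

So for every $\beta$ some countable set $N_\beta\not\ni\beta$ meets all sets that are bad for $\beta$. By the free set theorem \cite{ha} for countable-valued set mappings on $\omega_2$, there is a three-point set $\sigma$ with $\sigma\cap N_\beta=\emptyset$ for all $\beta\in\sigma$. Then $\psi(C_1(\sigma))=\sum_{\beta\in\sigma}c_\beta e_\beta=\psi(C_2(\sigma))$, although the two triangles are disjoint.
\end{proof}

\section{McShane, Birkhoff and Pettis integrable selections}\label{s6}
Denote by $\mathcal S_P(\vG)$ the set of Pettis integrable selections of $\vG$. For weakly compact values and integrals, the Aumann type formula
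\begin{equation}\label{e8}
M_\vG(A)=\overline{\Big\{\int_Af\,d\lambda:f\in\mathcal S_P(\vG)\Big\}}\qquad(A\in\mcL)
\end{equation}
is proved in \cite[Theorem 2.6]{ckr2009}.

\begin{thm}\label{tInt}
Let $X$ be separable with the selection property. Let $\vG:[0,1]\to cb(X)$ be Birkhoff, McShane or just strongly Pettis integrable. Then $\vG$ has a Birkhoff integrable, hence McShane integrable, selection, and \eqref{e8} holds.
\end{thm}
\begin{proof}
Let $f$ be any measurable selection. Since $-s(-x^*,\vG)\le x^*f\le s(x^*,\vG)$, it is scalarly integrable, and $\int_Ef\in M_\vG(E)$ whenever $f$ is bounded on $E$. The map $E\mapsto s(\cdot,M_\vG(E))$ is a countably additive $\ell_\infty(B_{X^*})$-valued measure vanishing on null sets. Hence $\|M_\vG(E)\|\to0$ as $\lambda(E)\to0$. So for every $A\in\mcL$ the integrals $\int_{A\cap\{\|f\|\le n\}}f$ converge in norm, and $f$ is Pettis integrable. By Remark \ref{rMS} it is Birkhoff integrable.

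The right side of \eqref{e8} is a closed convex subset of $M_\vG(A)$. Given $x^*$ and $\ve>0$, Lemma \ref{slice} and the selection property provide a measurable selection with $x^*f\ge s(x^*,\vG)-\ve$. Therefore the two sides have the same support function.
\end{proof}

\begin{cor}\label{cClass}
Let $X$ be $C(K)$ with $K$ compact metrizable, or a separable space $L_1(\mu)$ with $\mu$ finite. Every McShane integrable $\vG:[0,1]\to cb(X)$ has a McShane integrable selection if and only if $K$ is countable, respectively $\mu$ is purely atomic.
\end{cor}
\begin{proof}
In these cases $X^*$ is separable, respectively $X$ has the Radon--Nikod\'ym property, so Corollary \ref{cPCP} and Theorem \ref{tInt} apply. Otherwise $X$ contains $C[0,1]$, respectively $L_1[0,1]$, and we use Theorem \ref{tC} or Proposition \ref{pL1}.
\end{proof}

For the plain Pettis integral there is one more obstruction, unrelated to measurability.

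\begin{prop}\label{pc0}
Some Pettis integrable $\vG:[0,1]\to cb(c_0)$, with compact values, has no Pettis integrable selection.
\end{prop}
\begin{proof}
Realize $c_0$ on the disjoint union of the sets $\Theta_k=\{-1,1\}^k$, $k\in\N$. For $1\le n\le k$ let $C_{k,n}$ consist of the vectors $x$ supported on $\Theta_k$ such that
$$0\le\theta_nx(\theta)\le\frac1k\quad(\theta\in\Theta_k),\qquad 2^{-k}\sum_{\theta\in\Theta_k}\theta_nx(\theta)\ge\frac1{2k}.$$
Partition $[0,1]$ into measurable sets $A_{k,n}$ of positive measure, and put $\vG=C_{k,n}/\lambda(A_{k,n})$ on $A_{k,n}$. Then $\int|s(x^*,\vG)|\le\|x^*\|$ for $x^*\in\ell_1$.

Given $A\in\mcL$, let $a_{k,n}=\lambda(A\cap A_{k,n})/\lambda(A_{k,n})$ and $N_k=\sum_na_{k,n}C_{k,n}$; these sets lie in the unit ball. By Chebyshev's inequality, $G=\{\theta:|\sum_na_{k,n}\theta_n|\le\sqrt{2k}\}$ contains at least half of $\Theta_k$. So the vectors $x_n(\theta)=\theta_n1_G(\theta)/k$ lie in $C_{k,n}$, and $N_k$ contains a vector of norm at most $\sqrt{2/k}$. It follows that $\{x\in c_0:x1_{\Theta_k}\in N_k\text{ for all }k\}$ belongs to $cb(c_0)$ and has support function $\sum_ks(x^*,N_k)=\int_As(x^*,\vG)$. Thus $\vG$ is Pettis integrable.

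If $f\in\mathcal S_P(\vG)$, then $x_{k,n}=\int_{A_{k,n}}f\in C_{k,n}$ and $\sum_{k,n}x_{k,n}$ converges unconditionally. But by averaging over $\Theta_k$ we find, for every $k$, some $\theta\in\Theta_k$ with $\|\sum_n\theta_nx_{k,n}\|\ge\sum_n\theta_nx_{k,n}(\theta)\ge1/2$. This is a contradiction.
\end{proof}

\begin{thm}\label{tPettis}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[\textbf{\textit{(i)}}] $\mathcal S_P(\vG)\ne\emptyset$ for every Pettis integrable $\vG:[0,1]\to cb(X)$;
\item[\textbf{\textit{(ii)}}] $X$ satisfies the conditions of Theorem \ref{main} and contains no isomorphic copy of $c_0$;
\item[\textbf{\textit{(iii)}}] formula \eqref{e8} holds for every Pettis integrable $\vG:[0,1]\to cb(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
\imp{i}{ii} follows from Theorem \ref{main} and Proposition \ref{pc0}, and \imp{iii}{i} is clear.

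\imp{ii}{iii} In a space without copies of $c_0$, strongly measurable scalarly integrable functions are Pettis integrable \cite[Theorem II.3.7]{du}. So every measurable selection of $\vG$ is in $\mathcal S_P(\vG)$, and the second part of the proof of Theorem \ref{tInt} applies.
\end{proof}

\begin{rem}
For the gauge integrals our description is less complete than for the Pettis integral. In separable spaces the selection property is sufficient for the existence of McShane integrable selections, and it is necessary for the spaces of Corollary \ref{cClass}. We do not know whether it is necessary in every separable space. For a Henstock integrable multifunction Theorem \ref{main} gives a strongly measurable selection, whose Henstock integrability we have not examined.
\end{rem}

\end{document}
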